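\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\def\HH{\mathcal{H}}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\PE{P_{\rm eucl}}
\def\VE#1{|#1|_{\rm eucl}}
\def\IF{{\mathfrak I}}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{op}[theorem]{Open Problem}

\title[Existence of isoperimetric regions with density]{A short proof of the existence of isoperimetric regions in $\R^n$ with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Morgan--Pratelli existence theorems for isoperimetric regions in $\R^n$ with density, and of their extension by De Philippis, Franzina and Pratelli. The proof uses no regularity theory and does not assume that isoperimetric regions are bounded.
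\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When volume and perimeter in $\R^n$ are weighted by a positive density, a minimizing sequence for the isoperimetric problem may carry part of its volume to infinity, and a minimizer need not exist. The purpose of this paper is a simple proof of the following result. Throughout, $n\geq 2$.

\begin{theorem}\label{main}
Let $f$ be a density on $\R^n$ with limit $a\in(0,+\infty]$ at infinity. In each of the following cases there is an isoperimetric set of every volume:
\begin{enumerate}
\item[\bf (A)] $a=+\infty$ and $f$ is radial;
\item[\bf (B)] $a<+\infty$ and, arbitrarily far from the origin, there are balls $B$ of any prescribed volume with
\begin{equation}\label{mean}
\fint_{\partial B} f\leq a^{\frac1n}\bigg(\fint_B f\bigg)^{\frac{n-1}n}\,;
\end{equation}
\item[\bf (C)] $a<+\infty$ and $f\leq a$ outside a bounded set.
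\end{enumerate}
\end{theorem}

After earlier work of Rosales et al.~\cite{RCBM}, Morgan and Pratelli proved (A) in~\cite[Theorem~3.3]{MP}. Their main existence results are~\cite[Theorems~7.9, 7.11, 7.13]{MP}. The last of these is (B) under the additional hypothesis that isoperimetric sets are bounded, and the first is a special case of it. The second is (C) for radial, nondecreasing densities which converge slowly. They conjectured existence for all radial, nondecreasing densities.

Cinti and Pratelli~\cite{CP} removed the boundedness hypothesis for continuous densities. De Philippis, Franzina and Pratelli~\cite{DFP} then proved (C), and with it the conjecture; their Lemmas~2.1 and~2.3 also give (B) as stated above. Theirs is the closest work to ours, and the simplest earlier proof in this generality that we know. Pratelli and Saracco~\cite{PS} extended it to two densities. Thus Theorem~\ref{main} is known, and our contribution is the proof.

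{\bf The proofs.} For finite $a$ we keep the strategy of~\cite{MP}: the volume lost at infinity is put back as a distant set which is no worse than a ball in the constant density $a$. In case (B) such sets are provided by the hypothesis. In case (C) they must be constructed, and this occupies most of~\cite{DFP}. As there, one first finds a ball on whose boundary the deficit $a-f$ is relatively large, and then corrects its volume. Our main simplification, Proposition~\ref{farset}, does each of these in a few lines.
\begin{itemize}
\item In~\cite[Proposition~3.2]{DFP} the ball is obtained by reducing to radial densities, flattening the spherical layers, and applying two one-dimensional lemmas. We average once over all centers, against a convex function multiplied by a slowly decaying exponential.
\item In~\cite[Proposition~3.3]{DFP} and~\cite{PS} the volume is corrected by rotating half of the ball about the origin. For nonradial densities this changes the weighted area of the half which moves, so a further averaging is needed, with an angle that varies from ball to ball. We push out only a small piece of the sphere, chosen to carry little of the deficit. Then $f\leq a$ is all we need to know on the new piece of boundary.
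\end{itemize}

To make room for the distant set, the limit of the minimizing sequence has to be replaced by a bounded set. Lemma~\ref{bounded} does so by using one cutting inequality twice. It is a shortened form of~\cite[Lemmas~2.1 and~2.3]{DFP}, and the idea of its second step is credited there to Morgan. Unlike~\cite{MP,DFP}, we never have to show that the limit is isoperimetric for its own volume, and we need no upper bound for the isoperimetric profile.

For (A) we absorb the density in a change of variables and apply the Sobolev inequality. Absorbing a density in this manner is a familiar device (see for instance~\cite{DHHT}). The gain here is in prerequisites rather than length: we avoid the approximation by smooth sets, Vol'pert's theorem and the isoperimetric inequality on spheres, all of which are used in~\cite{MP}.

Section~\ref{prelim} lists the textbook facts on which everything rests. Section~\ref{diverging} proves (A), Section~\ref{secbdd} contains the reduction to bounded sets, and Section~\ref{secmain} proves (B) and (C). Section~\ref{open} states a question left by the method.

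\section{Preliminaries\label{prelim}}

We write $B(x,r)$ for the open ball of center $x$ and radius $r$, and set $B(r)=B(0,r)$ and $S(r)=\partial B(r)$. The Euclidean volume of $B(1)$ is $\omega_n$, and
\[
\alpha:=\frac{n-1}n\,.
\]
A \emph{density} is a positive, lower semicontinuous, locally integrable function on $\R^n$. If $E$ is a set of locally finite perimeter with essential boundary $\partial E$, and $g$ is a Borel function for which the integrals make sense, we put
\begin{align*}
|E|_g:=\int_E g\,dx\,, && P_g(E;U):=\int_{U\cap\partial E} g\,d\HH^{n-1}=\int_U g\,d|D\chi_E|\,,
\end{align*}
and $P_g(E):=P_g(E;\R^n)$. All other sets have infinite perimeter. The subscript ``eucl'' stands for $g\equiv1$. Unless otherwise stated, volume and perimeter refer to the density $f$. The isoperimetric profile is
\[
\IF(V):=\inf\big\{P_f(E):\,|E|_f=V\big\}\,,
\]
and $E$ is \emph{isoperimetric} if $P_f(E)=\IF(|E|_f)$.

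We use the following Euclidean facts; see~\cite{AFP,Ma}.

\smallskip\noindent{\bf Isoperimetric and Sobolev inequalities.} If $\VE{E}<\infty$, then $\PE(E)\geq n\omega_n^{1/n}\VE{E}^\alpha$. If $v\in C^1_c(\R^n)$, then $\big(\int|v|^{1/\alpha}\big)^\alpha\leq\int|Dv|$.

\smallskip\noindent{\bf Compactness.} A sequence of sets $E_j$ with bounded Euclidean perimeters has a subsequence converging in $L^1_{\rm loc}$ to a set $E$. Along it, $\PE(E;U)\leq\liminf\PE(E_j;U)$ for every open set $U$.

\smallskip\noindent{\bf Cutting.} If $E$ has locally finite perimeter, then for almost every $r>0$, up to $\HH^{n-1}$-null sets,
\begin{equation}\label{cut}\begin{split}
\partial\big(E\cap B(r)\big)&=\big(\partial E\cap B(r)\big)\cup\big(E\cap S(r)\big)\,,\\
\partial\big(E\setminus B(r)\big)&=\big(\partial E\setminus B(r)\big)\cup\big(E\cap S(r)\big)\,,
\end{split}\end{equation}
and both unions are disjoint.

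\medskip

We now fix the notation for minimizing sequences. Let $f$ have a limit $a\in(0,+\infty]$ at infinity, and let $V>0$. By lower semicontinuity $\inf f>0$, and so some ball has volume $V$. We may assume $\IF(V)<\infty$, since otherwise that ball is isoperimetric. Choose sets $E_j$ with $|E_j|_f=V$ and with finite perimeters $P_f(E_j)\to\IF(V)$. Since $\inf f>0$, after passing to a subsequence they converge in $L^1_{\rm loc}$ to a set $E$. For every $r>0$,
\begin{align}\label{limits}
|E_j\cap B(r)|_f\to|E\cap B(r)|_f\,, && P_f\big(E;B(r)\big)\leq\liminf_{j\to\infty} P_f\big(E_j;B(r)\big)\,.
\end{align}
The first relation holds because $f\in L^1_{\rm loc}$. The second follows from Fatou's lemma and the formula $P_f(\,\cdot\,;U)=\int_0^\infty\PE(\,\cdot\,;U\cap\{f>s\})\,ds$, as the sets $\{f>s\}$ are open. Hence $P_f(E)\leq\IF(V)$, the \emph{lost volume}
\[
\delta:=V-|E|_f
\]
is nonnegative, and
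\begin{equation}\label{tails}
|E_j\setminus B(r)|_f\to\delta+|E\setminus B(r)|_f\qquad\hbox{for every }r>0\,.
\end{equation}
If $\delta=0$, then $E$ is an isoperimetric set of volume $V$.

\begin{remark}{\rm
Local integrability of $f$ is explicit in~\cite{DFP} and tacit in~\cite{MP}. It cannot be omitted, as a variant of~\cite[Proposition~3.1]{MP} shows. Start from $1$ or from $\max\{1,|x|\}$, and on each open shell $\{4^{-k}<|x|<2\cdot4^{-k}\}$, $k\geq1$, raise the function to the constant which gives the shell volume $1/k$. Unions of these shells realize any volume with perimeter as small as we wish, so no positive volume has a minimizer.
}\end{remark}

\section{Existence for diverging densities\label{diverging}}

For a radial, diverging density no volume can be lost. The reason is the following estimate.

\begin{lemma}\label{tight}
Let $f$ be a radial density with $f\geq\lambda>0$ outside $B(R)$. There is a constant $C$, depending only on $n$, such that every set $A$ of finite volume and perimeter satisfies
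\[
\big|A\setminus B\big(\sqrt n\,(R+2)\big)\big|_f\leq C\lambda^{-\frac1{n-1}}\big(P_f(A)+|A|_f\big)^{\frac n{n-1}}\,.
\]
\end{lemma}
\begin{proof}
Given a continuous $h:[0,\infty)\to[1,\infty)$, consider on the half-space $H=\{x_1>0\}$ the map
\[
T(x):=\bigg(\int_0^{|x|}h(s)\,ds,\ x_2,\dots,x_n\bigg)\,.
\]
It is injective and $C^1$, with Jacobian $J=h(|x|)\,x_1/|x|>0$, so it is a diffeomorphism onto an open set. The entries of $J\,(DT)^{-1}$ are cofactors of $DT$, which are all of the form $0$, $1$ or $\pm h(|x|)\,x_i/|x|$. This matrix therefore has norm at most $nh(|x|)$. For $u\in C^1_c(H)$, the Sobolev inequality applied to $u\circ T^{-1}$ gives
\begin{equation}\label{sob}
\bigg(\int_H|u|^{1/\alpha}\,h(|x|)\,\frac{x_1}{|x|}\,dx\bigg)^\alpha\leq n\int_H h(|x|)\,d|Du|\,.
\end{equation}
By mollification, (\ref{sob}) holds for every $u\in BV$ with compact support in $H$. By monotone convergence it then holds for every lower semicontinuous $h\geq1$, and we take $h(|x|)=\max\{1,f(x)/\lambda\}$.

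Let $K\subseteq\{x_1\geq R+2\}$ be compact, and let $u=\big(1-{\rm dist}(\cdot,K)\big)_+\,\chi_A$. On the support of $u$ we have $h=f/\lambda$, and $|Du|\leq|D\chi_A|+\chi_A\,dx$. Applying~(\ref{sob}) and letting $K$ exhaust $\{x_1\geq R+2\}$, we get
\[
\bigg(\frac1\lambda\int_{A\cap\{x_1\geq R+2\}}f(x)\,\frac{x_1}{|x|}\,dx\bigg)^\alpha\leq\frac n\lambda\,\big(P_f(A)+|A|_f\big)\,.
\]
The same is true with any of the $2n$ functions $\pm x_i$ in place of $x_1$. At a point with $|x|\geq\sqrt n\,(R+2)$, one of them is at least $|x|/\sqrt n\geq R+2$. The lemma follows by raising the $2n$ inequalities to the power $1/\alpha$ and adding them.
\end{proof}

\begin{theorem}[{\bf Case (A)}]\label{thmA}
If $f$ is a radial density and $f\to+\infty$ at infinity, then there is an isoperimetric set of every volume.
\end{theorem}
\begin{proof}
For every $\lambda>0$, Lemma~\ref{tight} applies to the sets $E_j$ with a suitable $R$. By~(\ref{tails}),
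\[
\delta\leq C\lambda^{-\frac1{n-1}}\big(\IF(V)+V\big)^{\frac n{n-1}}\,.
\]
Letting $\lambda\to\infty$ gives $\delta=0$.
\end{proof}

\section{Reduction to bounded sets\label{secbdd}}

From now on $f$ has a finite limit $a>0$ at infinity, and
\[
\kappa:=n(\omega_na)^{\frac1n}\,.
\]
In the constant density $a$, a ball of volume $v$ has perimeter $\kappa v^\alpha$. If some volume is lost, then adding a further small volume $m$ to the lost part costs only $O(m)$. Cutting a suitable tail of volume $m$ off $E$, on the other hand, saves an amount of order $m^\alpha$. This leads to the next lemma.

\begin{lemma}\label{bounded}
Let $f$ be a density with finite limit $a>0$ at infinity, and let $V>0$. Either there is an isoperimetric set of volume $V$, or there is a bounded, possibly empty, set $F$ with $|F|_f<V$ and
\begin{equation}\label{goal}
P_f(F)+\kappa\big(V-|F|_f\big)^\alpha\leq\IF(V)\,.
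\end{equation}
\end{lemma}
\begin{proof}
Let $E_j$, $E$ and $\delta$ be as in Section~\ref{prelim}. We may assume $\delta>0$. For large $r$ the numbers
\[
\kappa_r:=n\omega_n^{\frac1n}\,\Big(\inf_{|x|\geq r}f\Big)\Big(\sup_{|x|\geq r}f\Big)^{-\alpha}
\]
are positive and nondecreasing in $r$, and they tend to $\kappa$.

Given a set $A$ of finite volume and perimeter, let $m_A(r):=|A\setminus B(r)|_f$. This function is absolutely continuous, with $m_A'(r)=-\int_{A\cap S(r)}f\,d\HH^{n-1}$ almost everywhere. By~(\ref{cut}),
\[
P_f(A)=P_f\big(A\cap B(r)\big)+P_f\big(A\setminus B(r)\big)+2m_A'(r)
\]
for almost every $r$. The Euclidean isoperimetric inequality for $A\setminus B(r)$ then yields, for almost every large $r$,
\begin{equation}\label{key}
P_f(A)\geq P_f\big(A\cap B(r)\big)+\kappa_r\,m_A(r)^\alpha+2m_A'(r)\,.
\end{equation}
We apply this first to $E_j$ and then to $E$. Write $m=m_E$, and note that $m(r)\to0$ as $r\to\infty$.

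\step{I}{The set $E$ satisfies~(\ref{goal}).}
Take $A=E_j$ in~(\ref{key}) and integrate over $R<r<R+1$, with $R$ large:
\[
P_f(E_j)\geq P_f\big(E_j;B(R)\big)+\kappa_R\,m_{E_j}(R+1)^\alpha-2\big(m_{E_j}(R)-m_{E_j}(R+1)\big)\,.
\]
By~(\ref{limits}) and~(\ref{tails}), letting $j\to\infty$ gives $\IF(V)\geq P_f\big(E;B(R)\big)+\kappa_R\,\delta^\alpha-2m(R)$. Letting $R\to\infty$, we obtain
\begin{equation}\label{lower}
\IF(V)\geq P_f(E)+\kappa\delta^\alpha\,.
\end{equation}

\step{II}{Some set $F=E\cap B(r)$ satisfies~(\ref{goal}).}
If $m(r)=0$ for some $r$, this is~(\ref{lower}). Suppose then that $m>0$ everywhere. We have $V-|E\cap B(r)|_f=\delta+m(r)$, and $(\delta+m)^\alpha\leq\delta^\alpha+\delta^{-1/n}m$ by concavity. Hence~(\ref{lower}), together with~(\ref{key}) for $A=E$, shows that for almost every large $r$
\[\begin{split}
\IF(V)-P_f\big(E\cap B(r)\big)-\kappa(\delta+m)^\alpha
&\geq\kappa_r\,m^\alpha-\kappa\delta^{-\frac1n}m+2m'\\
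&=m^\alpha\Big(\kappa_r-\kappa\,(m/\delta)^{\frac1n}+2n\big(m^{\frac1n}\big)'\Big)\,,
\end{split}\]
where $m$ is evaluated at $r$. As $r\to\infty$, $\kappa_r-\kappa(m/\delta)^{1/n}$ tends to $\kappa$. The function $m^{1/n}$ is bounded and monotone, so its derivative is integrable, and $2n(m^{1/n})'\geq-\kappa/2$ outside a set of finite measure. The right-hand side is thus positive on a set of radii of infinite measure, and the lemma follows.
\end{proof}

\section{The main existence results\label{secmain}}

It remains to put back the missing volume. We use the terminology of~\cite{MP,DFP}.

\begin{definition}
A set $G$ of positive, finite volume has \emph{mean density at most $a$} if $P_f(G)\leq\kappa|G|_f^\alpha$.
\end{definition}

The first result contains~\cite[Proposition~7.4]{MP}, without its boundedness hypothesis.

\begin{prop}\label{criterion}
Let $f$ be a density with finite limit $a>0$ at infinity, and let $V>0$. Suppose that for all $0<v\leq V$ and $R>0$ some set $G\subseteq\R^n\setminus B(R)$ has volume $v$ and mean density at most $a$. Then there is an isoperimetric set of volume $V$.
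\end{prop}
\begin{proof}
By Lemma~\ref{bounded} we may assume that some $F\subseteq B(r)$ with $|F|_f<V$ satisfies~(\ref{goal}). Choose $G$ corresponding to $v=V-|F|_f$ and $R=r+1$. Then $|F\cup G|_f=V$ and
\[
P_f(F\cup G)=P_f(F)+P_f(G)\leq P_f(F)+\kappa v^\alpha\leq\IF(V)\,.\qedhere
\]
\end{proof}

This gives~\cite[Theorems~7.9 and~7.13]{MP} at once, again with no boundedness hypothesis.

\begin{theorem}[{\bf Case (B)}]\label{thmB}
Let $f$ be a density with finite limit $a>0$ at infinity. Suppose that, arbitrarily far from the origin, there are balls $B$ of any prescribed volume which satisfy either~(\ref{mean}) or
\begin{equation}\label{supinf}
\sup_{\overline B}f\leq a^{\frac1n}\Big(\inf_{\overline B}f\Big)^\alpha\,.
\end{equation}
Then there is an isoperimetric set of every volume.
\end{theorem}
\begin{proof}
Condition~(\ref{supinf}) implies~(\ref{mean}). If $B$ has radius $\rho$, multiplying~(\ref{mean}) by $n\omega_n\rho^{n-1}=n\omega_n^{1/n}(\omega_n\rho^n)^\alpha$ turns it into $P_f(B)\leq\kappa|B|_f^\alpha$. So Proposition~\ref{criterion} applies.
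\end{proof}

We now show that distant sets of mean density at most $a$ always exist when the limit is approached from below. Normalize $a=1$ and let $g=1-f$. A unit ball $B$ falls short of volume $\omega_n$ by $|B|_g$, and to first order it costs $(n-1)|B|_g$ in Euclidean perimeter to make this up, \emph{wherever on the sphere we push}. For a well chosen ball the saving $P_g(B)$ is at least nearly $n|B|_g$. We can therefore afford to give up the part of the saving which lies where we push.

\begin{prop}\label{farset}
Let $f$ be a density with finite limit $a>0$ at infinity, and with $f\leq a$ outside a bounded set. For all $v,R>0$ there is a set $G\subseteq\R^n\setminus B(R)$ of volume $v$ and mean density at most $a$.
\end{prop}
\begin{proof}
Replacing $f(x)$ by $f(\rho x)/a$, where $a\omega_n\rho^n=v$, we may assume that $a=1$ and $v=\omega_n$. We then need $|G|_f=\omega_n$ and $P_f(G)\leq n\omega_n$. Put $g:=1-f$.

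We first fix the constants. Choose smooth functions $\varphi_1,\dots,\varphi_{2n}\geq0$ on $\Sph^{n-1}$, with disjoint supports and each with integral $1$. For $t\geq0$ let
\[
D_{i,t}:=\big\{s\theta:\ \theta\in\Sph^{n-1},\ 0\leq s<1+t\varphi_i(\theta)\big\}\supseteq B(1)\,.
\]
In polar coordinates,
\begin{align*}
\VE{D_{i,t}}&=\frac1n\int_{\Sph^{n-1}}(1+t\varphi_i)^n\geq\omega_n+t\,,\\
\PE(D_{i,t})&=\int_{\Sph^{n-1}}(1+t\varphi_i)^{n-2}\sqrt{(1+t\varphi_i)^2+t^2|\nabla\varphi_i|^2}=n\omega_n+(n-1)t+O(t^2)\,.
\end{align*}
So there is $t_0>0$ such that, for all $i$ and all $0\leq t\leq t_0$,
\begin{align}\label{bump}
D_{i,t}\subseteq B(2)\,, && \PE(D_{i,t})\leq n\omega_n+\big(n-\tfrac78\big)\,t\,.
\end{align}
Take $0<\eta<1$ so small that
\begin{align}\label{eta}
\frac{\eta\,\omega_n}{1-\eta}\leq t_0\,, && \frac{n-\frac78}{1-\eta}\leq n-\frac34\,,
\end{align}
and increase $R$ so that $0\leq g\leq\eta$ outside $B(R)$.

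\step{I}{There is a ball $B=B(\bar x,1)$ with $|\bar x|>R+2$ and $P_g(B)\geq(n-\frac14)|B|_g$.}
Write $B_x=B(x,1)$, and define
\begin{align*}
c(x):=\big(|x|-R-2\big)_+\,, && w(x):=c(x)\,e^{-|x|/(8n)}\,.
\end{align*}
Since $c$ is convex, $s\mapsto c(y+s\theta)+c(y-s\theta)$ is nondecreasing for $s\geq0$. Integration in polar coordinates about $y$ gives $P_c(B_y)\geq n|B_y|_c$ for every $y\in\R^n$. On $\overline{B_y}$ the exponential varies by a factor of at most $e^{1/(4n)}$. Hence
\begin{equation}\label{weight}
P_w(B_y)\geq ne^{-1/(4n)}\,|B_y|_w\geq\big(n-\tfrac14\big)|B_y|_w\,.
\end{equation}
For $|z|\leq 1$ we have $\int w(x)g(x+z)\,dx=\int g(y)w(y-z)\,dy$. Here the integrands are nonnegative and the integrals are at most $\eta\int w<\infty$. Integrating this identity in $z$, once over the unit sphere and once over the unit ball, we find
\[
\int_{\R^n}w(x)\Big(P_g(B_x)-\big(n-\tfrac14\big)|B_x|_g\Big)\,dx
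=\int_{\R^n}g(y)\Big(P_w(B_y)-\big(n-\tfrac14\big)|B_y|_w\Big)\,dy\,.
\]
The integrand on the right vanishes for $|y|<R$, and is nonnegative for $|y|\geq R$ by~(\ref{weight}). So the bracket on the left is nonnegative at some point $\bar x$ with $w(\bar x)>0$, as claimed.

\step{II}{Adjusting the volume.}
The $2n$ subsets $\bar x+{\rm spt}\,\varphi_i$ of $\partial B$ are disjoint, so the integral of $g$ over one of them is at most $P_g(B)/(2n)$. Fix that index $i$, and let $G_t:=\bar x+D_{i,t}$ for $0\leq t\leq t_0$. By~(\ref{bump}) the closure of $G_t$ lies outside $B(R)$, where $g\geq0$. Moreover, $\partial G_t$ contains all of $\partial B$ except the chosen piece. Therefore
\begin{equation}\label{saving}
P_g(G_t)\geq\Big(1-\frac1{2n}\Big)P_g(B)\geq\Big(1-\frac1{2n}\Big)\Big(n-\frac14\Big)|B|_g\geq\Big(n-\frac34\Big)|B|_g\,.
\end{equation}
The volume $|G_t|_f$ is continuous in $t$, equals $\omega_n-|B|_g\leq\omega_n$ at $t=0$, and satisfies
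\[
|G_t|_f=|B|_f+|G_t\setminus B|_f\geq\omega_n-|B|_g+(1-\eta)\,t\,.
\]
Since $|B|_g/(1-\eta)\leq t_0$ by~(\ref{eta}), there is some $0\leq t\leq|B|_g/(1-\eta)$ with $|G_t|_f=\omega_n$. For this $t$, (\ref{bump}), (\ref{saving}) and~(\ref{eta}) give
\[
P_f(G_t)=\PE(G_t)-P_g(G_t)\leq n\omega_n+\frac{n-\frac78}{1-\eta}\,|B|_g-\Big(n-\frac34\Big)|B|_g\leq n\omega_n\,.\qedhere
\]
\end{proof}

\begin{theorem}[{\bf Case (C)}]\label{thmC}
Let $f$ be a density with finite limit $a>0$ at infinity, and with $f\leq a$ outside a bounded set. Then there is an isoperimetric set of every volume.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{criterion} and~\ref{farset}.
\end{proof}

The proof of Theorem~\ref{main} is now complete. The last consequence is~\cite[Conjecture~7.1]{MP}, first proved in~\cite{DFP}. It contains~\cite[Theorem~7.11 and Corollary~7.12]{MP}, which also restrict the rate of convergence.

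\begin{corollary}
Every radial, nondecreasing density on $\R^n$ admits an isoperimetric set of every volume.
\end{corollary}
\begin{proof}
Such a density tends to $a=\sup f$ at infinity. Use Theorem~\ref{thmA} if $a=+\infty$, and Theorem~\ref{thmC} otherwise.
\end{proof}

\section{An open problem\label{open}}

Lemma~\ref{bounded} does not use the sign of $a-f$, whereas both steps of Proposition~\ref{farset} use it pointwise. We do not know whether a sign condition on average would be enough.

\begin{op}
Let $f$ be a density with finite limit $a>0$ at infinity, and suppose that $\fint_{S(r)}f\leq a$ for all large $r$. Is there an isoperimetric set of every volume?
\end{op}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{CP} E.~Cinti and A.~Pratelli, The $\varepsilon-\varepsilon^\beta$ property, the boundedness of isoperimetric sets in $\R^N$ with density, and some applications, J. Reine Angew. Math. {\bf 728} (2017), 65--103; arXiv:1209.3624.

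\bibitem{DFP} G.~De Philippis, G.~Franzina and A.~Pratelli, Existence of isoperimetric sets with densities ``converging from below'' on $\R^N$, J. Geom. Anal. {\bf 27} (2017), 1086--1105; arXiv:1411.5208.

\bibitem{DHHT} A.~D\'\i az, N.~Harman, S.~Howe and D.~Thompson, Isoperimetric problems in sectors with density, Adv. Geom. {\bf 12} (2012), 589--619.

\bibitem{Ma} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MP} F.~Morgan and A.~Pratelli, Existence of isoperimetric regions in $\R^n$ with density, Ann. Global Anal. Geom. {\bf 43} (2013), 331--365; arXiv:1111.5160.

\bibitem{PS} A.~Pratelli and G.~Saracco, On the isoperimetric problem with double density, Nonlinear Anal. {\bf 177} (2018), 733--752; arXiv:1804.02966.

\bibitem{RCBM} C.~Rosales, A.~Ca\~nete, V.~Bayle and F.~Morgan, On the isoperimetric problem in Euclidean space with density, Calc. Var. Partial Differential Equations {\bf 31} (2008), 27--46.

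\end{thebibliography}

\end{document}
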